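\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Large weak orbits on arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Neerven asked whether an operator with spectral radius one has weak orbits dominating any given null sequence. Badea and M\"uller showed that this fails in general but holds for weakly stable operators on Hilbert spaces. We prove that it holds for weakly stable operators on every Banach space, with the best possible constant. We then prove that it holds outside a set of density zero for every power bounded operator on every Banach space, and that no better general bound on the counting function of the exceptional set is possible. We obtain the corresponding results for $C_0$-semigroups.
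\end{abstract}
\maketitle

\section*{Introduction}

Let $T$ be a bounded linear operator on a complex Banach space $X$. A weak orbit of $T$ is a sequence $(\la T^nx,x^*\ra)_{n\ge 0}$ with $x\in X$ and $x^*\in X^*$. The operator is called power bounded if $\sup_n\|T^n\|<\infty$, weakly stable if all its weak orbits tend to $0$, and strongly stable if $\|T^nx\|\to 0$ for every $x\in X$. Each of these properties implies the preceding one. If the spectral radius $r(T)$ is smaller than $1$, all orbits decay exponentially. If $r(T)=1$, a theorem of M\"uller rules out any common rate of decay.

\begin{theorem}[\cite{M88}]\label{thm Muller}
Suppose that $r(T)=1$. Let $(a_n)_{n\ge0}\subset[0,1]$ tend to $0$ and let $\varepsilon>0$. Then there is a unit vector $x\in X$ such that $\|T^nx\|\ge(1-\varepsilon)a_n$ for all $n\ge 0$.
\end{theorem}

Van Neerven \cite{vN95} raised the same question for weak orbits: if $r(T)=1$ and $a_n\to0$, can one find $x\in X$ and $x^*\in X^*$ such that
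\begin{equation}\label{vN}
|\la T^nx,x^*\ra|\ge a_n
\end{equation}
for all $n\ge0$? He proved that one can if $T$ is a positive operator on a Banach lattice, and M\"uller proved it for strongly stable operators (see \cite{M03}, \cite{M05} and the introduction of \cite{BM}). On Hilbert spaces, Badea and M\"uller obtained the following two results.

\begin{theorem}[\cite{BM}]\label{thm BM}\leavevmode
\begin{enumerate}[\upshape (1)]
\item If $T$ is a weakly stable operator on a Hilbert space with $r(T)=1$ and if $a_n\to0$, then there is a vector $x$ such that $|\la T^nx,x\ra|\ge a_n$ for all $n\ge0$.
\item There are a unitary operator and a null sequence $(a_n)$ for which no weak orbit satisfies \eqref{vN} for all $n\ge 0$.
\end{enumerate}
\end{theorem}

M\"uller and Tomilov \cite{MT} developed the theory for $C_0$-semigroups, including lower bounds on sets of density one. These results mostly concern Hilbert or reflexive spaces (see also \cite[Section 3]{CST}). On arbitrary Banach spaces, lower bounds are known along subsequences or on sets of infinite measure (see \cite{M01}, \cite[Section 4.6]{vN96}, \cite{Sto}). To our knowledge, two questions have remained open. Is weak stability sufficient for \eqref{vN} on every Banach space? Without any stability assumption, for how many integers $n$ can \eqref{vN} be ensured? We answer the first question, and we answer the second one for power bounded operators.

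The first section contains the basic construction. As in \cite{M03}, \cite{M05} and \cite{BM}, we add up vectors which remain almost fixed for longer and longer times. The difficulty is that the cross terms between old and new summands must be controlled for all times. We show that either these terms can be made small by taking Ces\`aro means, or there is one functional which never needs to be modified.

In the second section, a convexity argument removes all the constants lost in this construction. This gives the exact analogue of Theorem \ref{thm Muller}.

\begin{theorem}\label{thm A}
Let $T$ be a weakly stable operator on a complex Banach space $X$ and let $\lambda\in\sigma(T)$ with $|\lambda|=1$. Let $(a_n)_{n\ge0}\subset[0,1]$ tend to $0$ and let $\varepsilon>0$. Then there are unit vectors $x\in X$ and $x^*\in X^*$ such that
\[\re\big(\lambda^{-n}\la T^nx,x^*\ra\big)\ge(1-\varepsilon)a_n\quad\text{for all } n\ge0.\]
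In particular, van Neerven's question has a positive answer for every weakly stable operator.
\end{theorem}

In the third section, we drop the stability assumption by combining the construction with an argument from ergodic theory.

\begin{theorem}\label{thm B}
Let $T$ be a power bounded operator on a complex Banach space $X$ with $r(T)=1$ and let $(a_n)_{n\ge0}\subset[0,1]$ tend to $0$. Then there are $x\in X$ and $x^*\in X^*$ such that
\[\#\{n<N:|\la T^nx,x^*\ra|<a_n\}=o(N)\quad\text{as } N\to\infty.\]
\end{theorem}

We also show that $o(N)$ cannot be replaced by any fixed function $\varphi(N)=o(N)$, even for unitary operators. We do not know whether Theorem \ref{thm B} remains true without power boundedness.

The fourth section deals with $C_0$-semigroups. There the analogue of Theorem~\ref{thm B} holds under a resolvent condition which does not require the generator to have any spectrum on the imaginary axis.

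\section{Weak orbits of semigroups with almost invariant vectors}

We treat discrete and continuous time together. Let $S$ be either $\{0,1,2,\dots\}$ with the counting measure or $[0,\infty)$ with the Lebesgue measure. Intervals are understood as subsets of $S$, and $|E|$ is the measure of a Borel set $E\subset S$. The upper density of $E$ is $\limsup_{L\to\infty}|E\cap[0,L)|/L$. A \emph{rate} is a non-increasing function $f:S\to[0,1]$ which tends to $0$ at infinity. Every function from $S$ to $[0,1]$ tending to $0$ is dominated by a rate, so it suffices to consider rates.

A \emph{bounded semigroup} on $X$ is a family $(T_t)_{t\in S}$ of operators such that $T_0=I$, $T_{s+t}=T_sT_t$, the maps $t\mapsto T_tx$ are continuous and $M:=\sup_t\|T_t\|<\infty$. For $x\in X$, $x^*\in X^*$ and an integer $L\ge1$, we write
\[w_{x,x^*}(t)=\la T_tx,x^*\ra\quad\text{and}\quad C_Lx=\frac1L\int_{[0,L)}T_sx\,ds.\]
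The operators $C_L$ commute with the semigroup and satisfy
\begin{equation}\label{cesaro}
\|C_L\|\le M\quad\text{and}\quad\|C_L(T_t-I)\|\le\frac{2Mt}{L}.
\end{equation}

\begin{definition}
A bounded semigroup has \emph{almost invariant vectors} if for every $N\ge1$ and every $\varepsilon>0$, there is a unit vector $u$ such that $\|T_tu-u\|\le\varepsilon$ for all $t\in[0,N]$.
\end{definition}

\begin{remark}\label{rem spec}
If $T$ is power bounded and $1\in\sigma(T)$, then $1$ lies on the boundary of $\sigma(T)$ and is thus an approximate eigenvalue. Since $\|T^nu-u\|\le Mn\|Tu-u\|$, the semigroup $(T^n)$ has almost invariant vectors. The same holds for a bounded $C_0$-semigroup whose generator $A$ satisfies $0\in\sigma(A)$, because $\|T_tu-u\|\le Mt\|Au\|$ for $u\in D(A)$.
\end{remark}

We measure exceptional sets in two ways. For a Borel set $E\subset S$, let
\[\nu_0(E)=\begin{cases}0&\text{if }E=\emptyset,\\1&\text{otherwise,}\end{cases}
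\qquad\text{and}\qquad
\nu_1(E)=\sup_{L=1,2,\dots}\frac{|E\cap[0,L)|}{L}.\]
Both functions are monotone and countably subadditive. In this section, $\nu$ denotes either of them.

\begin{definition}
A Borel set $E\subset S$ is \emph{$\nu$-negligible} if $\nu(E\cap[N,\infty))\to0$ as $N\to\infty$. A bounded semigroup is \emph{$\nu$-stable} if the set $\{t\in S:|w_{x,x^*}(t)|>\varepsilon\}$ is $\nu$-negligible for all $x\in X$, $x^*\in X^*$ and $\varepsilon>0$.
\end{definition}

\begin{remark}\label{rem union}
The $\nu_0$-negligible sets are the bounded sets and the $\nu_1$-negligible sets are the sets of density zero. Thus $\nu_0$-stability is weak stability, while $\nu_1$-stability is a form of almost weak stability. If the sets $E_j$ are $\nu$-negligible and $\sum_j\nu(E_j)<\infty$, then $\bigcup_jE_j$ is $\nu$-negligible. Indeed, $\sum_j\nu(E_j\cap[N,\infty))$ tends to $0$ by dominated convergence.
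\end{remark}

\begin{lemma}\label{lem mean}
If a bounded semigroup is $\nu$-stable, then $\|C_Lx\|\to0$ for every $x\in X$.
\end{lemma}
\begin{proof}
Suppose that $x^*$ vanishes on all the vectors $(T_t-I)x$. Then every function $w_{x,x^*}$ is constant. Since $S$ is not $\nu$-negligible, these constants are zero and $x^*=0$. The vectors $(T_t-I)x$ therefore span a dense subspace, and the conclusion follows from \eqref{cesaro}.
\end{proof}

The next lemma is the main step. It raises a weak orbit by $c$ on an arbitrarily long interval, and changes it by no more than a fixed multiple of $c$ at any time.

\begin{lemma}\label{lem step}
Let $(T_t)$ be a $\nu$-stable bounded semigroup with almost invariant vectors. There are a constant $B\ge1$ and a non-empty set $Z\subset X^*$ with the following property. For all $x\in X$, $x^*\in Z$, $0<c\le1$ and $N\ge1$, there are $y\in X$ and $y^*\in Z$ such that, with $d=w_{y,y^*}-w_{x,x^*}$,
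\begin{enumerate}[\upshape (i)]
\item $\|y-x\|\le B\sqrt c$ and $\|y^*-x^*\|\le B\sqrt c$;
\item $|d(t)|\le Bc$ for all $t\in S$;
\item $\re d(t)\ge c$ for all $t\in[0,N]$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{First case: $\|C_L^*x^*\|\to0$ for every $x^*\in X^*$.} We take $Z=X^*$ and $B=4M+1$. Given $x$, $x^*$, $c$ and $N$, Lemma \ref{lem mean} allows us to choose $L$ such that
\begin{equation}\label{choice L}
2M\big(\|C_Lx\|+\|C_L^*x^*\|\big)\le\sqrt c.
\end{equation}
Let $u$ be a unit vector with $\|T_su-u\|\le1/2$ for $s\in[0,N+2L]$, and let $u^*$ be a functional of norm one with $\la u,u^*\ra=1$. The vectors
\[y=x+2\sqrt c\,C_Lu\quad\text{and}\quad y^*=x^*+2\sqrt c\,C_L^*u^*\]
satisfy (i), and
\[d(t)=4c\la T_tC_L^2u,u^*\ra+2\sqrt c\,\big(\la T_tC_Lx,u^*\ra+\la T_tu,C_L^*x^*\ra\big).\]
By \eqref{choice L}, the second term has modulus at most $c$ for every $t\in S$. The vector $T_tC_L^2u$ is an average of the vectors $T_su$ with $t\le s\le t+2L$. Hence the first term has modulus at most $4Mc$ for every $t\in S$, and its real part is at least $2c$ if $t\le N$. This gives (ii) and (iii).

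\emph{Second case: $\limsup_L\|C_L^*z^*\|>0$ for some $z^*\in X^*$.} We scale $z^*$ so that this upper limit equals $2M$. Then $\|z^*\|\ge2$, and we take $Z=\{z^*\}$ and $B=M\|z^*\|$.

Let $N\ge1$. For a Borel probability measure $p$ on $[0,N]$, define $P_pv=\int T_tv\,dp(t)$ for $v\in X$. The operator $P_p$ commutes with $C_L$, and $\|C_L(P_p-I)\|\le2MN/L$ by \eqref{cesaro}. Consequently
\[\|C_L^*z^*\|\le M\|P_p^*z^*\|+\frac{2MN}{L}\|z^*\|,\]
and letting $L\to\infty$ we get $\|P_p^*z^*\|\ge2$. The map $p\mapsto P_p^*z^*$ is affine and continuous for the weak$^*$ topologies. Its range $K$ is therefore a weak$^*$ compact convex set which does not meet the closed unit ball of $X^*$. The separation theorem in $(X^*,w^*)$ gives a unit vector $u\in X$ such that $\re\la u,v^*\ra\ge1$ for all $v^*\in K$. Taking Dirac measures for $p$, we obtain
\[\re\la T_tu,z^*\ra\ge1\quad\text{for all }t\in[0,N].\]
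Then $y=x+cu$ and $y^*=z^*$ satisfy (i), (ii) and (iii).
\end{proof}

\begin{theorem}\label{thm main}
Let $(T_t)$ be a $\nu$-stable bounded semigroup with almost invariant vectors and let $f$ be a rate. Then there are $x\in X$, $x^*\in X^*$ and a $\nu$-negligible set $E$ with $\nu(E)<1$ such that
\[\re\la T_tx,x^*\ra\ge f(t)\quad\text{for all }t\in S\setminus E.\]
In particular, $E$ is empty if $\nu=\nu_0$.
\end{theorem}
\begin{proof}
Let $B$ and $Z$ be given by Lemma \ref{lem step}. For $j\ge1$, put $c_j=\big(\frac{B+2}{B+3}\big)^{j-1}$. Then $c_1=1$, $\sum_j\sqrt{c_j}<\infty$ and
\begin{equation}\label{tail}
\sum_{i>j}c_i=(B+2)c_j.
\end{equation}
We construct vectors $x_j\in X$, $x_j^*\in Z$ and integers $N_0<N_1<\cdots$, and we write $w_j=w_{x_j,x_j^*}$. We start with $N_0=0$, $x_0=0$ and any $x_0^*\in Z$. Once step $j-1$ is done, $\nu$-stability allows us to choose $N_j>N_{j-1}$ so large that $f(N_j)\le c_j$ and that the $\nu$-negligible set
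\[E_j=\{t>N_j:|w_{j-1}(t)|>c_j\}\]
satisfies $\nu(E_j)<2^{-j}$. We then apply Lemma \ref{lem step} to $x_{j-1}$, $x_{j-1}^*$, $c_j$ and $N_j$ to get $x_j$ and $x_j^*$. The function $d_j=w_j-w_{j-1}$ satisfies
\begin{equation}\label{dj}
|d_j|\le Bc_j\ \text{ on }S\quad\text{and}\quad\re d_j\ge c_j\ \text{ on }[0,N_j].
\end{equation}

By condition (i) of the lemma, $(x_j)$ and $(x_j^*)$ converge in norm to some $x$ and $x^*$, so that $w_j$ converges to $w=w_{x,x^*}$. The set $E=\bigcup_jE_j$ satisfies $\nu(E)<1$ and is $\nu$-negligible by Remark \ref{rem union}.

If $t\le N_1$, then $\re w(t)=\sum_{i\ge1}\re d_i(t)\ge c_1\ge f(t)$. If $N_j<t\le N_{j+1}$ for some $j\ge1$ and $t\notin E$, then \eqref{tail} and \eqref{dj} give
\begin{align*}
\re w(t)&=\re w_{j-1}(t)+\re d_j(t)+\sum_{i>j}\re d_i(t)\\
&\ge-c_j-Bc_j+(B+2)c_j=c_j\ge f(t).\qedhere
\end{align*}
\end{proof}

\section{Weakly stable operators}

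The norms of the vectors in Theorem \ref{thm main} depend on the constant $B$. To obtain unit vectors, we apply that theorem to a supermultiplicative rate and then minimize the norm on a suitable convex set.

\begin{lemma}\label{lem rate}
Let $f$ be a rate and $\delta>0$. There is a strictly positive rate $g$ such that $g(0)=1$, $g\ge e^{-\delta}f$ and $g(s+t)\ge g(s)g(t)$ for all $s,t\in S$.
\end{lemma}
\begin{proof}
Choose integers $0=t_0<t_1<\cdots$ such that $f(t_k)\le e^{-k\delta}$ and the gaps $t_{k+1}-t_k$ increase. Let $h:[0,\infty)\to[0,\infty)$ be affine between consecutive points $t_k$, with $h(t_k)=k\delta$. This function is concave and vanishes at $0$, so it is subadditive. It also increases to infinity. Put $g=e^{-h}$. For $t_k\le t\le t_{k+1}$, we have $g(t)\ge e^{-(k+1)\delta}\ge e^{-\delta}f(t)$.
\end{proof}

\begin{prop}\label{prop sharp}
Let $(T_t)$ be a weakly stable bounded semigroup with almost invariant vectors, $f$ a rate and $\varepsilon>0$. Then there are unit vectors $x\in X$ and $x^*\in X^*$ such that
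\[\re\la T_tx,x^*\ra\ge(1-\varepsilon)f(t)\quad\text{for all }t\in S.\]
\end{prop}
\begin{proof}
Choose $\delta>0$ with $e^{-2\delta}\ge1-\varepsilon$ and let $g$ be given by Lemma \ref{lem rate}. By Theorem \ref{thm main} with $\nu=\nu_0$, there are $v\in X$ and $v^*\in X^*$ such that
\begin{equation}\label{v}
\re\la T_tv,v^*\ra\ge g(t)\quad\text{for all }t\in S.
\end{equation}
Consider the non-empty convex set
\[\Gamma=\Big\{\sum_{i=1}^m\alpha_iT_{s_i}v:\ m\ge1,\ s_i\in S,\ \alpha_i\ge0,\ \sum_{i=1}^m\alpha_ig(s_i)\ge1\Big\}.\]
By \eqref{v}, we have $\re\la y,v^*\ra\ge1$ for all $y\in\Gamma$. Hence $\rho=\inf_{y\in\Gamma}\|y\|$ is positive. Separating $\Gamma$ from the open ball of radius $\rho$ centred at $0$, we find a functional $x^*$ of norm one such that $\re\la y,x^*\ra\ge\rho$ for all $y\in\Gamma$.

Now fix $y\in\Gamma$ with $\|y\|\le e^\delta\rho$ and put $x=y/\|y\|$. The inequality $g(s+t)\ge g(s)g(t)$ shows that $g(t)^{-1}T_ty\in\Gamma$ for every $t\in S$. Therefore
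\[\re\la T_tx,x^*\ra\ge\frac{g(t)\rho}{\|y\|}\ge e^{-2\delta}f(t)\ge(1-\varepsilon)f(t).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
The operator $\lambda^{-1}T$ is weakly stable, hence power bounded by the uniform boundedness principle, and its spectrum contains $1$. By Remark \ref{rem spec}, Proposition \ref{prop sharp} applies to its powers and to the rate $f(n)=\sup_{k\ge n}a_k$. For the last assertion, note that $\sigma(T)$ meets the unit circle if $r(T)=1$.
\end{proof}

\begin{remark}
We cannot take $\varepsilon=0$ in Theorem \ref{thm A}. Indeed, the diagonal operator on $l^2$ with entries $1-1/k$ satisfies $|\la Tx,x^*\ra|<1$ for all unit vectors $x$, $x^*$. The condition $\lambda\in\sigma(T)$ is necessary as well. If $|\lambda|=1$ and $\lambda\notin\sigma(T)$, the sums $\sum_{n<N}\lambda^{-n}T^n$ are bounded, so the conclusion fails for $a_n=1/(n+1)$ and $\varepsilon<1$.
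\end{remark}

M\"uller \cite{M05} proved that a power bounded operator $T$ with $1\in\sigma(T)$ on a reflexive space has a non-trivial closed invariant cone. On a general Banach space, his theorem provides such a cone for $T^*$. We obtain one for $T$ itself as soon as one non-zero orbit is weakly null.

\begin{cor}
Let $T$ be a power bounded operator on a complex Banach space $X$ with $1\in\sigma(T)$. If $T^nx_0\to0$ weakly for some $x_0\ne0$, then there is a closed convex cone $K$ with $\{0\}\ne K\ne X$ and $TK\subset K$.
\end{cor}
\begin{proof}
The vectors with a weakly null orbit form a non-zero closed invariant subspace. If it is proper, we take it as $K$. Otherwise $T$ is weakly stable, and we let $x$, $x^*$ be given by Theorem \ref{thm A} for $\lambda=1$, $a_n=2^{-n}$ and $\varepsilon=1/2$. The closed invariant cone
\[K=\{y\in X:\re\la T^ny,x^*\ra\ge0\text{ for all }n\ge0\}\]
contains $x$ and does not contain $-x$.
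\end{proof}

\section{Power bounded operators}

Theorem \ref{thm main} with $\nu=\nu_1$ covers the $\nu_1$-stable semigroups. On a reflexive space, every other bounded semigroup has a weak orbit of constant non-zero modulus, by the Jacobs--de Leeuw--Glicksberg decomposition. This decomposition is not available on general Banach spaces. We replace it by an invariant measure for the adjoint semigroup. The use of the dynamics on the dual ball in the study of weak mixing goes back to Jones and Lin \cite{JL}.

We need the following classical facts about a jointly continuous action $(\phi_t)_{t\in S}$ on a compact metric space $K$ (see \cite{Kre}, \cite{Wal}). For every $z\in K$, the weak$^*$ limit points of the measures $\frac1L\int_{[0,L)}\delta_{\phi_t(z)}\,dt$ as $L\to\infty$ are invariant. The invariant probability measures form a compact convex set whose extreme points are ergodic. If $\mu$ is ergodic, then by Birkhoff's theorem $\mu$-almost every $z$ is generic for $\mu$, which means that the above measures converge to $\mu$.

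\begin{prop}\label{prop ergodic}
Let $(T_t)$ be a bounded semigroup which is not $\nu_1$-stable. Then there are $x\in X$ and $x^*\in X^*$ such that, for every rate $f$, the set $\{t\in S:|\la T_tx,x^*\ra|<f(t)\}$ has density zero.
\end{prop}
\begin{proof}
By assumption, there are $v\in X$ and $v^*\in X^*$ such that
\begin{equation}\label{not stable}
\limsup_{L\to\infty}\frac1L\int_{[0,L)}|\la T_tv,v^*\ra|\,dt>0.
\end{equation}
We can restrict the semigroup to the closed linear span of the orbit of $v$, and extend the functional obtained at the end by the Hahn--Banach theorem. We may thus assume that $X$ is separable.

Let $K$ be the weak$^*$ closure of $\{T_t^*v^*:t\in S\}$. This set is bounded, so it is compact and metrizable in the weak$^*$ topology, and $(T_t^*)$ acts on it in a jointly continuous way. By \eqref{not stable}, the continuous affine function
\[\mu\mapsto\int_K|\la v,z^*\ra|\,d\mu(z^*)\]
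does not vanish identically on the set of invariant probability measures. By the Krein--Milman theorem, it is positive at some extreme point $\mu$ of this set. In particular $\alpha:=\mu(\{0\})<1$. If $\alpha$ were positive, $\mu$ would be a proper convex combination of the distinct invariant measures $\delta_0$ and $(\mu-\alpha\delta_0)/(1-\alpha)$. Hence $\mu(\{0\})=0$.

Let $(v_k)_{k\ge0}$ be dense in the unit ball of $X$, and put $x(s)=\sum_ks^kv_k$ for $|s|<1$. If $z^*\ne0$, then $s\mapsto\la x(s),z^*\ra$ is a non-zero analytic function, so it has finitely many zeros in the real interval $0\le s\le1/2$. By Fubini's theorem, there is $s$ in this interval such that $x=x(s)$ satisfies
\begin{equation}\label{no atom}
\mu(\{z^*\in K:\la x,z^*\ra=0\})=0.
\end{equation}

Let $x^*\in K$ be generic for $\mu$ and let $f$ be a rate. For $\eta>0$, the set $F_\eta=\{z^*\in K:|\la x,z^*\ra|\le\eta\}$ is closed, so the upper density of $\{t:T_t^*x^*\in F_\eta\}$ is at most $\mu(F_\eta)$. Since $f(t)\le\eta$ for large $t$, the upper density of $\{t:|\la T_tx,x^*\ra|<f(t)\}$ is also at most $\mu(F_\eta)$. By \eqref{no atom}, this bound tends to $0$ with $\eta$.
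\end{proof}

Theorem \ref{thm main} with $\nu=\nu_1$ and Proposition \ref{prop ergodic} together cover all cases.

\begin{cor}\label{cor density}
Let $(T_t)$ be a bounded semigroup with almost invariant vectors and let $f$ be a rate. Then there are $x\in X$ and $x^*\in X^*$ such that $|\la T_tx,x^*\ra|\ge f(t)$ outside a set of density zero.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm B}]
Choose $\lambda\in\sigma(T)$ with $|\lambda|=1$. By Remark \ref{rem spec}, Corollary \ref{cor density} applies to the powers of $\lambda^{-1}T$ and to the rate $f(n)=\sup_{k\ge n}a_k$.
\end{proof}

We now show that the bound in Theorem \ref{thm B} is optimal. The construction is a quantitative version of the counterexample of Badea and M\"uller \cite{BM}, from which we take the use of Kronecker's theorem.

\begin{prop}\label{prop optimal}
Let $\varphi$ be a positive function on the positive integers with $\varphi(N)=o(N)$. There are a unitary operator $U$ on a Hilbert space $H$ and a null sequence $(a_n)\subset(0,1]$ such that, for all $x,y\in H$,
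\[\#\{n<N:|\la U^nx,y\ra|<a_n\}\ge\varphi(N)\quad\text{for infinitely many }N.\]
\end{prop}
\begin{proof}
We construct integers $0=N_0<N_1<\cdots$ and families $\mathcal J_k$ of $2^k$ disjoint non-degenerate closed arcs of the unit circle $\mathbb T$. The family $\mathcal J_0$ consists of one arbitrary arc.

Given $\mathcal J_{k-1}$, choose two points in the interior of each of its arcs, in such a way that the resulting points $\lambda_1,\dots,\lambda_{2^k}$ are multiplicatively independent. By the Kronecker--Weyl theorem, the sequence $(\lambda_1^n,\dots,\lambda_{2^k}^n)_{n\ge0}$ is equidistributed in $\mathbb T^{2^k}$. Cover this torus by finitely many open balls of radius $1/(2k)$ for the maximum distance. Each of them is visited with positive lower density. Hence there is $N_k>N_{k-1}$ such that, for every $\theta\in\mathbb T^{2^k}$,
\begin{equation}\label{visits}
\#\Big\{n<N_k:\max_i|\lambda_i^n-\theta_i|<\frac1k\Big\}\ge\varphi(N_k).
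\end{equation}
Let $\mathcal J_k$ consist of disjoint closed arcs $J_{k,i}$ centred at the points $\lambda_i$, of length at most $1/(kN_k)$ and contained in the arcs of $\mathcal J_{k-1}$.

Let $m$ be the probability measure which gives mass $2^{-k}$ to each arc of $\mathcal J_k$ for every $k$. Let $U$ be the multiplication by $z$ on $H=L^2(m)$, and put $a_n=k^{-1/2}$ for $N_{k-1}\le n<N_k$.

For $x,y\in H$, we have $\la U^nx,y\ra=\int z^nh\,dm$ with $h=x\overline y\in L^1(m)$. The conclusion is clear if $h=0$. Otherwise put $b_{k,i}=\int_{J_{k,i}}h\,dm$. As $k\to\infty$, we have $\max_i|b_{k,i}|\to0$, while $\sum_i|b_{k,i}|\to\|h\|_1>0$ by martingale convergence. For large $k$, none of the numbers $|b_{k,i}|$ exceeds the sum of the others. They are then the side lengths of a closed, possibly degenerate, plane polygon, so there is $\theta\in\mathbb T^{2^k}$ with $\sum_ib_{k,i}\theta_i=0$. Every $n$ counted in \eqref{visits} for this $\theta$ satisfies
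\[|\la U^nx,y\ra|\le\sum_i\int_{J_{k,i}}|z^n-\theta_i|\,|h|\,dm\le\frac{2\|h\|_1}{k}.\]
For large $k$, the right-hand side is smaller than $k^{-1/2}\le a_n$. The required inequality thus holds with $N=N_k$ for all large $k$.
\end{proof}

\section{Bounded $C_0$-semigroups}

In this section, $S=[0,\infty)$ and $A$ is the generator of a bounded $C_0$-semigroup $(T_t)_{t\ge0}$ on a complex Banach space $X$. In the continuous version of Theorem \ref{thm A}, the vector $x$ can be taken in $D(A^\infty)=\bigcap_kD(A^k)$.

\begin{theorem}\label{thm C}
Suppose that $(T_t)$ is weakly stable and that $i\beta\in\sigma(A)$ for some $\beta\in\mathbb R$. Let $f$ be a rate and $\varepsilon>0$. Then there are unit vectors $x\in D(A^\infty)$ and $x^*\in X^*$ such that
\[\re\big(e^{-i\beta t}\la T_tx,x^*\ra\big)\ge(1-\varepsilon)f(t)\quad\text{for all }t\ge0.\]
\end{theorem}
\begin{proof}
Replacing $T_t$ by $e^{-i\beta t}T_t$, we may assume that $\beta=0$. By Remark \ref{rem spec}, we can follow the proof of Proposition \ref{prop sharp}. Let $\psi$ be a smooth probability density with compact support in $(0,1)$, and replace the vector $v$ of that proof by $g(1)^{-1}\int_0^1\psi(s)T_sv\,ds$. The new vector lies in $D(A^\infty)$. It still satisfies \eqref{v}, because $g(t+s)\ge g(t)g(1)$ for $0\le s\le1$. Then $\Gamma\subset D(A^\infty)$ and so $x\in D(A^\infty)$.
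\end{proof}

Let $s_0(A)$ be the infimum of the real numbers $\omega$ such that the resolvent of $A$ exists and is bounded on the half-plane $\re z>\omega$. Since the semigroup is bounded, we have $s_0(A)\le0$. If $s_0(A)=0$, lower bounds for a weak orbit on sets of prescribed large measure were obtained by Storozhuk \cite{Sto}, whose result does not require boundedness (see also \cite[Section 4.6]{vN96}). For bounded semigroups, we reach density one on every Banach space.

\begin{theorem}\label{thm D}
Suppose that $s_0(A)=0$ and let $f$ be a rate. Then there are $x\in X$ and $x^*\in X^*$ such that $|\la T_tx,x^*\ra|\ge f(t)$ outside a set of density zero.
\end{theorem}
\begin{proof}
There are real numbers $\beta_k$ and unit vectors $u_k\in D(A)$ with $\|(A-i\beta_k)u_k\|\to0$. Otherwise, since boundary points of $\sigma(A)$ are approximate eigenvalues, the resolvent would exist and be bounded on $i\mathbb R$, and hence on a strip around this line. As its norm is at most $M/\re z$ for $\re z>0$, we would have $s_0(A)<0$.

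If $(\beta_k)$ has a finite limit point $\beta$, then $i\beta\in\sigma(A)$ and we apply Corollary \ref{cor density} to $(e^{-i\beta t}T_t)$. We may thus suppose that $|\beta_k|\to\infty$.

Choose positive numbers $r_j$ decreasing so fast that, with $\eta_j=2^{-j}r_j^2$,
\begin{equation}\label{rj}
\sum_{j\ge1}r_j\le1\quad\text{and}\quad2M\sum_{l>j}r_l\le\frac{\eta_j}{2}\quad\text{for all }j\ge1.
\end{equation}
Then choose positive integers $N_1<N_2<\cdots$ with $f(N_j)\le\eta_{j+1}/2$. Starting from $x_0=0$ and $x_0^*=0$, we construct vectors with $\|x_j-x_{j-1}\|=\|x_j^*-x_{j-1}^*\|=r_j$ such that the set
\[E_j=\{t\in[0,N_j]:|\la T_tx_j,x_j^*\ra|<\eta_j\}\]
satisfies $\nu_1(E_j)\le3\cdot2^{-j}$. All these vectors have norm at most $1$ by \eqref{rj}.

Suppose that $x_{j-1}$ and $x_{j-1}^*$ are given. We have $\|T_tu_k-e^{i\beta_kt}u_k\|\le Mt\|(A-i\beta_k)u_k\|$. Hence, for $k$ large enough, $u=u_k$, $\beta=\beta_k$ and $\ell=2\pi/|\beta|$ satisfy
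\begin{equation}\label{fast}
\ell\le1,\qquad\sup_{t\le N_j}\|T_tu-e^{i\beta t}u\|\le\frac{\eta_j}{4},\qquad M\sup_{s\le\ell}\|T_sx_{j-1}-x_{j-1}\|\le\frac{\eta_j}{2}.
\end{equation}
Multiplying $u$ by a scalar of modulus one, we may assume that $\la u,x_{j-1}^*\ra\ge0$. Let $u^*$ be a functional of norm one with $\la u,u^*\ra=1$, and put
\[x_j=x_{j-1}+r_ju,\qquad x_j^*=x_{j-1}^*+r_ju^*,\qquad\gamma=r_j\la u,x_j^*\ra\ge r_j^2.\]
By \eqref{fast}, for $t\le N_j$ we have
\[\big|\la T_tx_j,x_j^*\ra-\la T_tx_{j-1},x_j^*\ra-\gamma e^{i\beta t}\big|\le\frac{\eta_j}{4}.\]
If $t,t'\in E_j$ and $|t-t'|\le\ell$, this estimate and the last inequality in \eqref{fast} give $\gamma|e^{i\beta t}-e^{i\beta t'}|\le3\eta_j$, and thus $|e^{i\beta t}-e^{i\beta t'}|\le3\cdot2^{-j}$. The points of $\mathbb T$ within distance $r$ of a given point of $\mathbb T$ form a set of normalized length at most $r/2$. It follows that $|E_j\cap J|\le3\cdot2^{-j-1}\ell$ for every interval $J$ of length $\ell$. For $L\ge1$, the interval $[0,L)$ is covered by such intervals of total length at most $2L$. Hence $\nu_1(E_j)\le3\cdot2^{-j}$, which completes the construction.

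Let $x$ and $x^*$ be the limits of $(x_j)$ and $(x_j^*)$. The sets $E_j$ are bounded, so $E=\bigcup_jE_j$ has density zero by Remark \ref{rem union}. If $N_{j-1}<t\le N_j$ with $j\ge2$ and $t\notin E$, then \eqref{rj} gives
\[|\la T_tx,x^*\ra|\ge\eta_j-2M\sum_{l>j}r_l\ge\frac{\eta_j}{2}\ge f(t).\qedhere\]
\end{proof}

\begin{remark}
In Theorem \ref{thm D}, it is not enough to assume that the semigroup fails to be uniformly exponentially stable. The translation semigroup of Greiner, Voigt and Wolff on $L^1(\mathbb R_+,e^t\,dt)\cap L^p(\mathbb R_+)$ satisfies $\|T_t\|=1$ for all $t$, but all its weak orbits are integrable (see the introduction of \cite{Sto}). None of them can dominate $1/(1+t)$ on a set of density one.
\end{remark}

\end{document}
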